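\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\proj}{proj}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[therm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The gentle algebras that are not silting connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite-dimensional gentle algebras are silting connected, and describe the components of the silting quiver for those that are not. In finite global dimension the exceptions are, up to derived equivalence, Dugas's algebras $A_n$ for all $n\geq 4$ and a single algebra with two simple modules. Every exception has infinitely many components, even when reducible mutations are allowed. We also show that Dugas's obstruction is the only obstruction to reaching a silting object from $A_n$, which answers a question of his.
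\end{abstract}

\maketitle

\section{Introduction}

Aihara and Iyama \cite{AI} organize the basic silting objects of $K^b(\proj A)$, for a finite-dimensional algebra $A$, into a quiver whose arrows are the irreducible mutations, and they ask when this quiver is connected \cite[Question 2.42]{AI}. An algebra with this property is called {\it silting connected}. Local algebras and piecewise hereditary algebras are examples. Dugas \cite{Du} found the first algebras for which even the {\it extended} silting quiver, which also has arrows for the reducible mutations, is disconnected. Let $A_n$ be the path algebra of the quiver
$$1\rightrightarrows 2\rightrightarrows\cdots\rightrightarrows n,$$
in which each pair of arrows is labelled $x,y$, modulo $x^2=y^2=0$. Dugas observes that mutation preserves invariance under the automorphism $\alpha$ exchanging $x$ and $y$. Using spherical twists, he deduces that there are infinitely many components when $n\geq4$ is even. He leaves open the case of odd $n$, and asks whether $A_n$ is connected to its $\alpha$-invariant translate $\tau^{-1}A_n$.

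The algebras $A_n$ are gentle, and the silting theory of gentle algebras has since been described on surfaces \cite{APS,CS,CJS,JSW}. Their two-term silting complexes are always connected by mutation \cite{FGLZ,HZZ}. On the other hand, Chang, Haiden and Schroll \cite{CHS} use branched covers to show that the braid group need not act transitively on their full exceptional sequences. Chang and Tang \cite{CT} show that the subgraph spanned by the tilting objects can be disconnected. We are not aware of an earlier determination of the components of the whole silting quiver.

The purpose of this paper is to answer Aihara and Iyama's question for all gentle algebras. We show that a connected gentle algebra is silting connected unless its surface belongs to one of two explicit families, and for these we list the components, of which there are always infinitely many (Theorems~\ref{thm:surface} and~\ref{thm:main}). In finite global dimension the answer is as follows (Corollary~\ref{cor:finite}): the algebra fails to be silting connected if and only if it is derived equivalent to $A_n$ for some $n\geq4$, or is isomorphic to one particular $8$-dimensional algebra with two simple modules. Moreover, a silting object is connected to $A_n$ precisely when its indecomposable summands are $\alpha$-invariant, so Dugas's question has a positive answer (Corollary~\ref{cor:An}).

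The proof is an induction in which we cut the surface along an arc. Cutting is the geometric form of silting reduction \cite{CS,CJS}, and it has been used in a similar way for two-term complexes \cite{HZZ} and for the existence of silting objects \cite{JSW}. Our topological tools are a theorem of Harer \cite{Har}, Hatcher's surgery of arcs \cite{Hat}, and tethers in the sense of \cite{HV}. The shape of the answer was suggested by the flat surfaces of \cite{HKK}, together with the hyperelliptic components of \cite{KZ} and the rotation numbers of \cite{Bo}, but the proofs do not use flat geometry.

\section{Silting mutation on surfaces}

In this section we replace the silting quiver of a gentle algebra by a graph of dissections and set up the induction. We work over an algebraically closed field. A connected graph is understood to be non-empty.

A {\bf graded surface} $\Sigma$ consists of the following data:
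\begin{itemize}
\item a compact connected oriented surface $S$ of genus $g$ with $b\geq1$ boundary components;
\item a set $M\subset\partial S$ of $m$ points that meets every boundary component;
\item disjoint finite sets $P,Q$ of interior points, called {\bf punctures};
\item a homotopy class of line fields $\eta$ on $S\setminus(P\cup Q)$.
\end{itemize}
The winding number $w(c)\in\Z$ of an oriented simple closed curve is counted in half turns, so that the counterclockwise boundary of a small disc has $w=2$. Punctures and boundary components are called {\bf holes}. The {\bf order} of a hole $h$ is $\ord(h)=w(c)-2$, where $c$ encircles $h$ and has $h$ on its left. We require that points of $P$ have order $\leq-3$ and points of $Q$ have order $\geq-1$. If $F$ is a subsurface of the closed surface obtained by filling in the holes, the Poincar\'e--Hopf formula reads
\begin{equation}\label{eq:PH}
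\sum_{c\subset\partial F}w(c)=2\chi(F)+\sum_{h\subset F}\ord(h).
\end{equation}
In particular the orders add up to $4g-4$, and moving a curve across a hole $h$ changes its winding number by $\pm\ord(h)$. From now on a {\bf curve} means a nonseparating simple closed curve, unless we say otherwise. It is {\bf nonzero} if $w\neq0$.

An {\bf arc} is a non-contractible simple path with endpoints in $M\cup P$, taken up to isotopy. Arcs are called disjoint if their interiors are. A {\bf dissection} is a set of disjoint arcs that cuts $S$ into polygons, with no point of $P$ in their interiors, such that each polygon contains exactly one boundary segment or one point of $Q$, but not both. Its arcs form a connected graph, and there are $n=m+|P|+|Q|+2g+b-2$ of them.

A grading of an arc is a continuous real lift of the angle between $\eta$ and the arc. The gradings of an arc are permuted simply transitively by the powers of the shift $[1]$. Each counterclockwise angle from an end $x$ to an end $y$ of graded arcs has an integer degree $\deg(x,y)$; see \cite{HKK,LP}. We use the following properties.
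\begin{itemize}
\item Degrees of adjacent angles add, and the full angle at $q\in P$ has degree $\ord(q)+2<0$.
\item The degrees of the angles of an $N$-gon containing holes of total order $j$ add up to $N-2-j$.
\item The ends at a point of $M$ are linearly ordered counterclockwise. We write $x<y$ and say that $y$ lies {\bf above} $x$. Here $\deg(x,y)=t(x)-t(y)$ for integer {\bf heights} $t$, and $[1]$ increases both heights of an arc by one.
\item A {\bf loop} is an arc $X$ with both ends $x_1<x_2$ at one point of $M$. Let $c_X$ be the closed curve parallel to $X$ on the side of the angle from $x_1$ to $x_2$, oriented from $x_1$ to $x_2$. Then $w(X):=w(c_X)$ equals $t(x_2)-t(x_1)+1$.
\end{itemize}
A {\bf silting dissection} is a dissection by graded arcs in which all angles have degree $\leq0$. We let $\G(\Sigma)$ be the graph whose vertices are the silting dissections, two of them being adjacent if they differ in exactly one graded arc. A Dehn twist about a separating or boundary-parallel curve preserves all winding numbers, so it acts on $\G(\Sigma)$, at least up to shift.

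A connected gentle algebra $A$ has a graded surface $\Sigma_A$ with $P=\emptyset$ \cite{OPS,APS}. The vertices of its quiver are the arcs of a dissection in which all angles have degree zero. The arrows are the minimal angles, and the relations are the pairs of consecutive angles of a polygon. Each oriented cycle of length $l$ with full relations gives a point of $Q$ of order $l-2$, and $Q=\emptyset$ if and only if $A$ has finite global dimension. By \cite[Theorem 3.2]{APS}, \cite[Theorem 3.3]{OPS} and \cite{CS}, the basic silting objects of $K^b(\proj A)$ correspond bijectively to the silting dissections of $\Sigma_A$, with indecomposable summands corresponding to graded arcs. The endomorphism algebra of a silting object is the gentle algebra given by the angles of degree zero.

\begin{propos}\label{prop:translate}
The silting quiver of a connected gentle algebra $A$, its extended silting quiver and the graph $\G(\Sigma_A)$ have the same connected components.
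\end{propos}

\begin{proof}
An irreducible mutation changes one summand. Conversely, silting reduction \cite[Theorem 3.7]{IY} identifies the silting objects with $n-1$ given summands with the silting objects of a category that has an indecomposable one. These are shifts of each other \cite{AI}, and the shift corresponds to mutation at the remaining summand.

An arbitrary left mutation of a silting object $N$ lies in $\add N*\add N[1]$. By \cite{IJY}, the silting objects in this subcategory correspond, summand by summand, to the support $\tau$-tilting pairs over $\Endo(N)$. This algebra is gentle, so its support $\tau$-tilting graph is connected \cite{FGLZ}.
\end{proof}

To {\bf raise} an arc $X$ of a silting dissection, replace it by $X[1]$. Then slide each end that has become higher than the next end of another arc along that arc. By the polygon formula the result is again a silting dissection; for $\Sigma_A$ this is irreducible mutation \cite[Theorem 1]{CS}. Under repeated raising, the ends of $X$ travel along the boundary of the region obtained by deleting $X$. An end that has passed all other ends at a point of $M$ stays there.

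\begin{lemma}\label{lem:forget}
Forgetting a point $z\in Q$ of order zero induces a bijection on the components of $\G$.
\end{lemma}

\begin{proof}
The line field extends over $z$; let $\bar\Sigma$ be the resulting surface. In a silting dissection $\Delta$, the degrees in the $N$-gon containing $z$ add up to $N-2\leq0$. So it is a monogon, or a bigon with both degrees zero. In $\bar\Sigma$ the side of the monogon becomes contractible, or the two sides of the bigon become the same graded arc. Deleting one arc therefore gives a silting dissection $\bar\Delta$ of $\bar\Sigma$, and adjacent dissections have equal or adjacent images.

Conversely, any representative of $\bar\Delta$ that avoids $z$ can be completed by a monogon around $z$, with sufficiently large heights, after moving $z$ into a polygon with a boundary segment. Edges lift in the same way. Two completions of the same representative differ in one arc. Two representatives of $\bar\Delta$ are related by moving $z$ across arcs, and the representatives before and after one such move have a common completion, obtained by doubling the arc. Hence the fibres are connected.
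\end{proof}

{\it From now until the end of Section 5 we assume that no puncture has order zero.}

We will cut along three kinds of arcs. A {\bf bridge} joins two distinct points of $M$. A {\bf spoke} is an arc from $M$ to $P$, or a loop bounding a monogon whose only hole is a point of $Q$. A {\bf positive loop} is a nonseparating loop $X$ with $w(X)>0$. Every nonseparating loop in a silting dissection is positive.

For such an arc $X$, let $\Sigma/X$ be obtained by cutting along $X$ and collapsing both copies of $X$ to points, discarding the monogon if $X$ bounds one. This leaves $m$ unchanged and lowers $n$ by one. Cutting along a bridge does not affect the punctures, and cutting along a spoke removes one. Cutting along a positive loop lowers the genus by one and creates a point of $P$ of order $-w(X)-2$. A bridge may cut $\Sigma$ into two graded surfaces, and then $\G(\Sigma/X)$ is the product of their graphs.

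\begin{lemma}\label{lem:cut}
The silting dissections containing a given graded bridge, spoke or positive loop $X$ span a subgraph of $\G(\Sigma)$ isomorphic to $\G(\Sigma/X)$. A sufficiently large positive shift of a silting dissection of $\Sigma/X$ lifts to arcs that meet $X$ only at points of $M$, and lie above $X$ there.
\end{lemma}

\begin{proof}
Collapsing a copy of $X$ joins the sector preceding one end $x$ of $X$ to the sector following the other end $x'$. For ends $y$ and $z$ in these two sectors, the polygon formula gives
$$\deg_{\Sigma/X}(y,z)=\deg(y,x)+\deg(x',z)-1 .$$
So silting dissections descend. Conversely, consider an end at the collapsed point. It can be lifted before $x$ or after $x'$, and the formula shows that exactly one choice gives an angle of degree $\leq0$ with $X$. Ends up to a certain height go before $x$, and all higher ends go after $x'$. A sector lying between two ends of $X$ receives a finite non-empty range of heights. This rule respects the order of the ends, so every silting dissection of $\Sigma/X$ has a unique silting lift, obtained arc by arc. The last assertion follows from the same rule.
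\end{proof}

In the situation of the last assertion, bridges lift to bridges, loops to loops, and nonseparating arcs to nonseparating arcs.

Two disjoint loops at a point $p$ are {\bf linked} if their ends alternate. They then span a {\bf handle}, that is, a torus with one boundary component which contains no holes and meets $\partial S$ only in $p$. The nonseparating loops in a handle are the loops $X_\theta$, where $\theta\in\R$ is the direction of a primitive vector of $\Z^2$. The number $w(X_\theta)$ is a linear function of this vector. Two such loops are linked if and only if their vectors form a basis and $|\theta-\theta'|<\pi$. The twist about the boundary of the handle adds $2\pi$ to $\theta$. Two linked positive loops can always be graded so that all angles have degree $\leq0$, by giving the two middle ends the same height.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item If $\Sigma$ has a puncture, every component of $\G(\Sigma)$ contains a dissection with a spoke.
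\item Every silting dissection $\Delta$ lies in the same component as $\Delta[1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $P\neq\emptyset$, some arc joins $M$ to $P$. Otherwise some arc separates a polygon with a boundary segment from a polygon with a puncture. If we raise this arc repeatedly, both of its ends arrive next to the boundary segment, and it becomes a spoke.

(2) We use induction on $n$, and may replace $\Delta$ by any dissection in its component. Suppose that $\Delta=\{Y\}\cup V$ for a bridge or spoke $Y$. By induction and Lemma~\ref{lem:cut}, we may assume that $V$ lies far above $Y$. Then $\Delta$ is connected to $\{Y\}\cup V[1]$, which is adjacent to $\Delta[1]$.

By (1), the remaining case is that $m=1$ and there are no punctures. If $n>0$, then $\Delta$ contains linked loops $X,X'$. Cutting along both and arguing as before, we reduce to connecting $\{X,X'\}$ with its shift inside their handle. Replace first one and then the other by the loop belonging to the sum of the two vectors. Then both have $w\geq2$, so that two consecutive relative gradings are allowed, and the two loops can be shifted one at a time.
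\end{proof}

We call $\Sigma$ {\bf flat} if $g=1$, there are no punctures and there are no nonzero curves. For $Q=\emptyset$ the next lemma is due to Jin, Schroll and Wang \cite{JSW}.

\begin{lemma}\label{lem:exist}
The graph $\G(\Sigma)$ is non-empty unless $\Sigma$ is flat and $m=1$.
\end{lemma}

\begin{proof}
We use induction on $n$ and Lemma~\ref{lem:cut}. If $g=0$ and $n>0$, cut along any bridge or spoke. If there is a nonzero curve, joining it to $M$ from the appropriate side gives a positive loop $X$, and $\Sigma/X$ is not flat because it has a puncture. If $g\geq1$ and there is no nonzero curve, then all holes have order zero by \eqref{eq:PH}, so $\Sigma$ is flat. In this case $m\geq2$, and we cut along a nonseparating bridge.
\end{proof}

If some silting dissection contains the arc $X$, and all those that do, with any grading of $X$, lie in one component, we denote this component by $K(X)$. By Lemmas~\ref{lem:cut} and~\ref{lem:shift}, $K(X)$ is defined whenever $\G(\Sigma/X)$ is connected.

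Two disjoint arcs of our three kinds are {\bf compatible} if they can be graded so that all angles between them have degree $\leq0$. This is the case if they are bridges that occur in the same order at two common endpoints. It is also the case if they have no common endpoint other than one point of $M$, unless they are loops with both ends of one between the ends of the other. We will repeatedly use the following consequence of Lemma~\ref{lem:cut}:
\begin{equation}\label{eq:K}
\text{if $X,X'$ are compatible and $\G(\Sigma/X/X')\neq\emptyset$, then $K(X)=K(X')$ whenever both are defined.}
\end{equation}

\section{Bridges}

In this section we treat the surfaces with $g=0$, those with $m\geq3$, and those with $g=1$ and $m=2$. We need two topological facts.

The first is {\it surgery} \cite{Hat}. Any two arcs from a point $p\in M$ to a given set of targets are joined by a sequence of such arcs in which consecutive ones are disjoint. Indeed, follow the first arc from $p$ to the crossing nearest the far end of the second, continue along the second, and repeat.

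The second is the connectivity of a complex that Harer shows to be at least $(2g-2)$-connected. To apply it, we regard punctures as boundary components.

\begin{therm}[{\cite[Theorem 1.4]{Har}}; see also \cite{Wa}]\label{thm:harer}
Let $M_0$ and $M_1$ be disjoint non-empty finite subsets of the boundary of a compact connected oriented surface of positive genus. Any two nonseparating arcs from $M_0$ to $M_1$ are joined by a sequence of such arcs in which consecutive ones are disjoint and have a union with connected complement.
\end{therm}

\begin{propos}\label{prop:planar}
If $g=0$, then $\G(\Sigma)$ is connected.
\end{propos}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. The component $K(Y)$ is defined for every bridge or spoke $Y$, and by Lemma~\ref{lem:shift} every component has this form. By Lemma~\ref{lem:exist}, \eqref{eq:K} applies to all compatible pairs. Fix $p\in M$. A bridge or spoke that does not meet $p$ is compatible with a bridge from $p$ to one of its endpoints. So it suffices to compare the bridges and spokes at $p$. We regard these as arcs from $p$ to the targets $(M\setminus\{p\})\cup P\cup Q$, and by surgery we need only compare two disjoint ones, $Y$ and $Y'$.

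If their targets differ, they are compatible. If their targets agree and another target exists, there is an arc from $p$ to it that is disjoint from both, since each region of $S\setminus(Y\cup Y')$ abuts $p$. This arc is compatible with both. If there is only one target, then either $Y=Y'$, or $S$ is an annulus and $Y,Y'$ occur in the same order at both ends.
\end{proof}

\begin{lemma}\label{lem:bridge}
If $m\geq2$ and $S$ is not a disc, every component of $\G(\Sigma)$ contains a dissection with a nonseparating bridge.
\end{lemma}

\begin{proof}
We use induction on $n$. If there is a puncture, we cut along a spoke and use Lemmas~\ref{lem:cut} and~\ref{lem:shift}. Otherwise the dissection contains a bridge $Y$, which we may assume to be separating. One component $\Sigma_1$ of $\Sigma/Y$ is not a disc. If it has at least two marked points, we apply the induction hypothesis to it.

If it has only one, its dissection consists of a single polygon, and all its arcs are nonseparating loops. Deleting one of these loops leaves an annulus. When we raise that loop repeatedly, one end therefore moves above all other ends while the other keeps a bounded height. So we may assume that its two heights differ. After a suitable shift in $\Sigma_1$, its two ends lift to the two different endpoints of $Y$, by the rule in the proof of Lemma~\ref{lem:cut}. It then lifts to a nonseparating bridge.
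\end{proof}

Given $p\in M$, we write $T$ for the Dehn twist about the boundary component containing $p$, in the direction that moves ends at $p$ upwards. If $Y$ and $Y'$ are disjoint paths that each have just one end on this component, with $Y<Y'$ at $p$, then $TY$ is disjoint from $Y'$ and lies above it.

\begin{propos}\label{prop:bridges}
Suppose that $g\geq1$ and $m\geq3$, or that $g=1$ and $m=2$. Then $\G(\Sigma)$ is connected unless $\Sigma$ is flat with $b=m=2$. In that case the powers of $T$ act transitively on its components.
\end{propos}

\begin{proof}
We use induction on $n$. Let $Y$ be a nonseparating bridge. Then $\G(\Sigma/Y)$ is connected by induction or by Proposition~\ref{prop:planar}; note that if $g=1$ and $m=2$, then $\Sigma/Y$ is planar or has one boundary component. So $K(Y)$ is defined, and by Lemma~\ref{lem:bridge} every component has this form. Any two points of $M$ are joined by a nonseparating bridge, so it suffices to compare the nonseparating bridges at a fixed point $p$.

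By Theorem~\ref{thm:harer}, we need only consider two disjoint ones $Y,Y'$ such that the surface $S'$ obtained by cutting along both is connected. If they are compatible, then $K(Y)=K(Y')$ by \eqref{eq:K} and Lemma~\ref{lem:exist}. Otherwise they end at the same point $q$, and we may assume that $Y<Y'$ at $p$ and $Y'<Y$ at $q$. The two angles between them then lie on a boundary component of $S'$ that consists only of copies of $Y$ and $Y'$.

If $m\geq3$, join the angle at $p$ to a third point of $M$ by an arc $Y''$ in $S'$. This arc joins different boundary components of $S'$, so it does not separate $S'$. It is compatible with $Y$ and with $Y'$, and hence $K(Y)=K(Y'')=K(Y')$.

Now let $g=1$ and $m=2$. If $b=1$, then $S'$ has Euler characteristic $1$ and at least two boundary components, which is impossible. So $b=2$. Then $TY$ and $Y'$ are disjoint, have connected complement and occur in the same order at both ends. Thus $K(Y')=TK(Y)$, and the powers of $T$ act transitively on the components.

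Finally, $Y$ and $TY$ are disjoint and occur in the same order at both ends. Cutting along both gives a disc, together with a torus that has one marked point and contains all the punctures. If $\Sigma$ is not flat, we can choose $Y$ so that this torus is not flat, by avoiding a nonzero curve. Then $TK(Y)=K(Y)$ by \eqref{eq:K} and Lemma~\ref{lem:exist}.
\end{proof}

\section{Loops}

In this section we study a graph of loops that will govern the remaining cases. We fix $p\in M$ and assume either that $g\geq2$, or that $g=m=1$ and $\Sigma$ is not flat. Let $\Lo$ be the graph whose vertices are the positive loops at $p$, without gradings, two of them being adjacent if they are linked. We write $L(X)$ for the component of $X$.

A {\bf tether} of a curve $c$ is a simple path $u$ from $p$ to $c$ that meets $c$ only at its endpoint, which may slide along $c$. Running along $u$, around $c$ and back gives a loop $X_u$, and every nonseparating loop at $p$ arises in this way. We have $w(X_u)=\pm w(c)$, with a sign that depends on the side from which $u$ reaches $c$. Accordingly, the tethers of a nonzero curve are {\bf positive} or {\bf negative}.

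\begin{lemma}\label{lem:tether}
Let $v$ be a negative tether of a nonzero curve $c$, and let $u,u'$ be positive tethers of $c$, each disjoint from $v$. If both lie above $v$ at $p$, or both below, then $L(X_u)=L(X_{u'})$.
\end{lemma}

\begin{proof}
By surgery in the surface cut along $c\cup v$, we may assume that $u$ and $u'$ are disjoint. Let $Z$ be a loop that runs along $u$, crosses $c$ once and returns along $v$. Let $Z'$ run along $u'$, cross $c$ once and return along a parallel copy $v'$ of $v$. On whichever side of $v$ we draw $v'$, the two crossings of an annulus around $c$ can be made disjoint. We choose the side for which $Z$ and $Z'$ are linked.

For every $j$, consecutive loops in the sequence
$$X_u,\quad T_c^jZ,\quad T_c^jZ',\quad X_{u'}$$
are linked, where $T_c$ is the Dehn twist about $c$. Oriented from their lower to their upper ends, $Z$ and $Z'$ cross $c$ in the same direction. So $T_c$ changes both winding numbers by the same nonzero amount $\pm w(c)$, and for suitable $j$ all four loops are positive.
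\end{proof}

Let $R$ be a subsurface with one boundary component that meets $\partial S$ only in $p$, and let $T_R$ be the upward twist about $\partial R$. For a positive loop $X=X_u$ in $R$, choose a negative tether $v$ in $R$ that is disjoint from $u$ and above it. Both $T_Ru$ and $Tu$ are disjoint from $v$ and above it. So Lemma~\ref{lem:tether} gives
\begin{equation}\label{eq:TR}
L(T_RX)=TL(X).
\end{equation}

\begin{lemma}\label{lem:transitive}
The powers of $T$ act transitively on the components of $\Lo$. If $g\geq2$, then $\Lo$ is connected.
\end{lemma}

\begin{proof}
Let $u<u'$ be disjoint positive tethers of a nonzero curve $c$. Every region of $S\setminus(c\cup u\cup u')$ abuts $p$, so some negative tether $v$ is disjoint from both. By Lemma~\ref{lem:tether},
\begin{equation}\label{eq:two}
L(X_{u'})=TL(X_u)\ \text{ if $u<v<u'$},\qquad L(X_{u'})=L(X_u)\ \text{ otherwise}.
\end{equation}
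By surgery, all positive tethers of $c$ therefore give components in a single $T$-orbit $O(c)$. Two nonzero curves $c,c'$ that meet once lie in a handle. There they are the curves of two linked positive loops, so $O(c)=O(c')$.

Suppose that some hole $h$ has nonzero order; this is automatic if $g\geq2$. Collapse $h$ to a point and consider the nonseparating simple closed paths based at $h$. Each has two push-offs, which are curves whose winding numbers differ by $\pm\ord(h)$, so at least one of them is nonzero. Every curve is a push-off of such a path. Say that two of these paths {\it cross} if they meet only at $h$ and do so transversally. Then each push-off of one meets each push-off of the other once.

Apply Theorem~\ref{thm:harer} to two points on a boundary circle replacing $h$. It joins any two of our paths by a sequence in which consecutive ones meet only at $h$ and have connected complement. If two consecutive ones do not cross, an arc in their complement from the angle enclosed by one to the angle enclosed by the other crosses both. So any two paths are joined by a sequence of crossings, and $O(c)$ is independent of $c$.

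If all holes have order zero, then $g=m=1$ and $S$ is a handle. The nonzero curves, with an edge when they meet once, form the Farey graph with one vertex removed. This graph is connected, so again $O(c)$ is independent of $c$.

Finally, if $g\geq2$ we can choose $u<u'$ so that $S\setminus(c\cup u\cup u')$ is connected. Then both alternatives in \eqref{eq:two} occur, and $T$ acts trivially on the components.
\end{proof}

When $g=m=1$, let $\rho$ be the greatest common divisor of the winding numbers of all curves. It divides the order of every hole. We call $\Sigma$ a {\bf special torus} if $g=m=1$, $\rho\neq0$, and one of the following holds:
\begin{itemize}
\item all holes have order zero;
\item exactly two holes have nonzero order, and their orders are $\rho$ and $-\rho$.
\end{itemize}
The boundary counts as a hole here. Equivalently, the positive orders add up to at most $\rho$.

\begin{lemma}\label{lem:torus}
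Let $g=m=1$. If $\Sigma$ is not a special torus, then $\Lo$ is connected. If it is, the powers of $T$ act freely on the components of $\Lo$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is not special. The boundary does not have both positive and negative order, so some set of punctures has total order $j$ with $|j|>\rho$. Choose a curve $c$ with $j\nmid w(c)$ and a handle containing it. Enlarge the handle to a subsurface $R$ as above by adding a disc $D$ that contains exactly these punctures.

Draw $R$ as a square with opposite sides identified, with $D$ in the middle. Let $X_i$ be the straight loop in direction $i\pi/2$. Then $X_i$ is linked with $X_{i+1}$, we have $X_4=T_RX_0$, and \eqref{eq:PH} gives
$$w(X_0)+w(X_2)=w(X_1)+w(X_3)=j.$$
We can choose the square so that $X_0$ has curve $c$. Twisting $X_1$ about $c$ if necessary, neither $w(X_0)$ nor $w(X_1)$ is divisible by $j$. Pushing $D$ around the torus changes these two numbers by arbitrary independent multiples of $j$. So we may assume that both lie strictly between $0$ and $j$. Then all the $w(X_i)$ have the sign of $j$.

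If $j>0$, then $L(X_0)=L(T_RX_0)=TL(X_0)$ by \eqref{eq:TR}. Suppose that $j<0$. For a loop $X=X_v$ with $w(X)<0$, put $L^+(X)=L(X_u)$, where $u$ is any positive tether of the same curve that is disjoint from $v$ and above it. This is well defined by Lemma~\ref{lem:tether}. If $X_\theta$ and $X_{\theta'}$ are linked loops with $w<0$, then in the handle they span
$$L^+(X_\theta)=L(X_{\theta+\pi})=L(X_{\theta'+\pi})=L^+(X_{\theta'}).$$
Hence $L^+(X_0)=L^+(T_RX_0)=TL^+(X_0)$, again by \eqref{eq:TR}. In both cases $T$ fixes a component, so $\Lo$ is connected by Lemma~\ref{lem:transitive}.

Now let $\Sigma$ be special. Collapse the holes to points and identify the result with $\R^2/\Z^2$. The constant line field has winding number zero along every curve. So $w(c)$ is the intersection number of $c$ with a homology class $\zeta$ relative to the holes, and $\partial\zeta=\pm\sum\ord(h)h$. Since $\Sigma$ is special, $\zeta/\rho$ is the class of a single path between two holes, which may coincide. Lift this path to the plane, and call its endpoints $x\neq y$. The lifts of an oriented curve $c$ are disjoint parallel topological lines. After exchanging $x$ and $y$ if necessary, $w(c)>0$ if and only if some lift has $x$ on its right and $y$ on its left.

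Fix a real value of $\arg(y-x)$, and let $w(c)>0$. Both sides of such a lift are simply connected, so this value extends to a continuous branch of $\arg(y'-x')$ for $x'$ on the right and $y'$ on the left. When $x'$ and $y'$ are far from the lift, the branch takes its values in an interval $(\phi(c),\phi(c)+\pi)$, where $\phi(c)\in\R$ is a direction of the homology class of $c$. The number $\phi(c)$ does not depend on the lift, because the lifts are disjoint and parallel.

Suppose that $c$ and $c'$ meet once and both have $w>0$. Then their chosen lifts cross once, and $x$ and $y$ lie in opposite quadrants. Moving $x$ and $y$ within these quadrants far from both lifts shows that the two intervals overlap. Thus $|\phi(c)-\phi(c')|<\pi$.

Forgetting the punctures turns a positive loop $X$ into a loop $X_{\theta(X)}$ of a handle, and $\theta(X)-\phi(c_X)\in2\pi\Z$. Along an edge of $\Lo$ each of the two terms changes by less than $\pi$, so their difference is constant on components. The twist $T$ increases this difference by $2\pi$.
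\end{proof}

\section{Connected components}

In this section we determine the components of $\G(\Sigma)$ for every graded surface. We begin with the surfaces of the algebras $A_n$.

Let $M=\{p,p'\}$, and suppose that there are no punctures. A {\bf ladder} is a dissection by bridges $X_1,\ldots,X_n$ that occur in this order at both $p$ and $p'$. It has silting gradings. They all lie in one component, since we can shift first $X_n$, then $X_{n-1}$, and so on, as far upwards as we like. The closed curves $c_i=X_i\cup X_{i+1}$ form a basis of $H_1(S)$, and $c_i$ meets $c_{i+1}$ once. Up to sign, $w(c_i)$ is the difference between the degrees of the two angles from $X_i$ to $X_{i+1}$. We call the ladder {\bf symmetric} if all $w(c_i)$ vanish. It can then be graded so that all angles have degree zero, and this identifies $\Sigma$ with $\Sigma_{A_n}$.

A {\bf hyperelliptic involution} is an orientation-preserving involution of $S$ that exchanges $p$ and $p'$ and whose quotient is a disc. It has $n$ fixed points. Any $n$ disjoint arcs from the marked point of the disc to the $n$ branch points lift to a ladder. Conversely, a ladder determines up to isotopy a hyperelliptic involution that reverses all its arcs. This involution reverses each $c_i$, so it preserves $\eta$ if and only if the ladder is symmetric.

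\begin{lemma}\label{lem:hyper}
Let $\Sigma=\Sigma_{A_n}$ with $n\geq4$, and let $\iota$ be a hyperelliptic involution preserving $\eta$. The silting dissections whose arcs are all $\iota$-invariant form a component of $\G(\Sigma)$, and this component determines $\iota$ up to isotopy. There are infinitely many such components.
\end{lemma}

\begin{proof}
Represent the arcs of an invariant dissection by geodesics for an $\iota$-invariant hyperbolic metric. They descend to disjoint arcs ending at the branch points. So the dissection is a symmetric ladder with involution $\iota$.

Raising an arc $X_i$ of a symmetric ladder either just shifts it, or slides both of its ends along $X_{i+1}$. In the disc, the latter is an elementary braid move of the system of arcs. The same holds for lowering. Thus mutation preserves invariance, which is the geometric form of \cite[Proposition 2.1]{Du}. Every elementary braid move arises from a suitable grading, and these moves act transitively on the systems of arcs. This proves the first sentence.

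If $s$ is a separating or boundary-parallel simple closed curve, then the involutions
$$T_s^j\iota T_s^{-j}=T_s^jT_{\iota(s)}^{-j}\iota\qquad(j\in\Z)$$
preserve $\eta$. They are pairwise non-isotopic provided that $\iota(s)$ is not isotopic to $s$. If $n$ is even, then $b=2$, and we take $s$ parallel to a boundary component. If $n$ is odd, a neighbourhood of $c_1\cup c_2\cup c_3$ is bounded by two disjoint, non-isotopic, nonseparating curves $d$ and $\iota(d)$. Let $s$ bound a one-holed torus containing $d$. If $\iota$ preserved $s$, this torus would contain both curves, which is impossible.
\end{proof}

\begin{lemma}\label{lem:reach}
Let $g\geq1$ and $m\leq2$. Suppose that no dissection in some component of $\G(\Sigma)$ contains a positive loop. Then $m=2$, there are no punctures, and the component contains a symmetric ladder.
\end{lemma}

\begin{proof}
If $m=1$, we remove all punctures by cutting along spokes. The arcs that remain are nonseparating loops, and after a large shift they lift to nonseparating loops of $\Sigma$. So $m=2$.

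If there is a puncture, we use Lemma~\ref{lem:bridge} to cut along nonseparating bridges until the genus is one. The graph of the resulting surface is connected by Proposition~\ref{prop:bridges}. That surface has a nonzero curve, so by Lemma~\ref{lem:exist} one of its silting dissections contains a positive loop. After a large shift this lifts to a positive loop of $\Sigma$. So there are no punctures.

We now cut along nonseparating bridges until we reach a disc. Lifting with a large shift at each step gives a ladder in our component. If $w(c_i)\neq0$ and we raise $X_i$ repeatedly, one of its ends slides along $X_{i+1}$ before the other does. This produces a loop parallel to $c_i$, which is nonseparating because $n\geq3$. So the ladder is symmetric.
\end{proof}

In particular, the flat surface with $b=m=2$ is $\Sigma_{A_4}$.

\begin{therm}\label{thm:surface}
Let $\Sigma$ be a graded surface without punctures of order zero, other than the flat surface with $m=1$.
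\begin{enumerate}
\item If $\Sigma$ is a special torus, the components of $\G(\Sigma)$ are the $K(T^jX)$ with $j\in\Z$, for any positive loop $X$. If $P=\emptyset$, these are pairwise distinct.
\item If $\Sigma\cong\Sigma_{A_n}$ with $n\geq4$, then $\G(\Sigma)$ has one component for each of the infinitely many isotopy classes of hyperelliptic involutions that preserve $\eta$. For $n=4$ there are no other components, and the powers of $T$ permute these simply transitively. For $n\geq5$ there is exactly one other component.
\item In all other cases $\G(\Sigma)$ is connected.
\end{enumerate}
\end{therm}

\begin{proof}
We use induction on $n$. Propositions~\ref{prop:planar} and~\ref{prop:bridges}, together with Lemma~\ref{lem:hyper} and its proof for $\Sigma_{A_4}$, cover all cases except $g=m=1$, and $g\geq2$ with $m\leq2$.

\smallskip
{\it The case $g=m=1$.} Cutting along a positive loop gives a planar surface. So $K(X)$ is defined for all $X\in\Lo$, and by \eqref{eq:K} it depends only on $L(X)$. By Lemma~\ref{lem:reach}, the resulting map from the components of $\Lo$ to those of $\G(\Sigma)$ is surjective.

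We claim that it is bijective if $P=\emptyset$. In this case all arcs are loops, so the positive loops of a silting dissection generate the homology of the closed torus. Two of them with independent classes are linked. Hence they all lie in one component of $\Lo$. There are at least two of them, so adjacent dissections share one. This gives an inverse map, and the assertions follow from Lemmas~\ref{lem:transitive} and~\ref{lem:torus}.

\smallskip
{\it The case $g\geq2$, $m\leq2$.} We first show that $K(X)$ is defined for every positive loop $X$. The surface $\Sigma/X$ has a puncture, so this follows by induction unless $\Sigma/X$ is a special torus. In that case choose a handle $H$ that is disjoint from $X$, lies above $X$ and contains a positive loop $W$. By induction and \eqref{eq:TR}, every silting dissection containing $X$ is connected to one containing $X$ and $W_i=T_H^iW$, for some $i$. All silting dissections containing $X$ and $W_i$ lie in one component, by Proposition~\ref{prop:planar}.

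Choose a loop $Z$ that is linked with $X$, disjoint from $H$ and below $H$. Twisting it about $c_X$, we may assume that $w(Z)\geq w(W)$. The torus $\Sigma/Z$ has a puncture of order $-w(Z)-2$ and a curve of winding number $w(W)$. So $\rho\leq w(W)<w(Z)+2$, it is not special, and $K(Z)$ is defined. For each $i$, cutting along $X$, $Z$ and $W_i$ gives a planar surface, so some silting dissection contains all three. Hence every silting dissection containing $X$ lies in $K(Z)$.

Next we show that $K(X)=K(X')$ for linked positive loops $X,X'$. This follows from \eqref{eq:K} and Lemma~\ref{lem:exist}, unless $\Sigma/X/X'$ is flat with $m=1$. In that case let $W_0$ be the loop in the handle of $X$ and $X'$ that belongs to the sum of their vectors. It is linked with both, and $w(W_0)=w(X)+w(X')$. Passing to the pairs $X,W_0$ and $W_0,X'$ if necessary, we may assume that $w(W_0)\geq3$.

Let $W$ be a band sum of $W_0$ with a curve $d$ in the complementary flat torus, along a band avoiding $X$ and $X'$. Then $W$ is linked with $X$ and with $X'$, and $w(W)=w(W_0)\pm2>0$ by \eqref{eq:PH}. Choose a curve in the flat torus that meets $W$ once, and slide it along $W$ across the puncture of $\Sigma/X$. The result is a curve disjoint from $W$ with winding number $\pm(w(X)+2)\neq0$. So $\Sigma/X/W$ is not flat, and likewise $\Sigma/X'/W$ is not flat. Hence $K(X)=K(W)=K(X')$.

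By Lemma~\ref{lem:transitive}, all positive loops at a point $p$ now give the same component. If $M=\{p,p'\}$ and $X$ is a positive loop at $p$, then $\Sigma/X$ has a nonzero curve and hence a positive loop at $p'$. By \eqref{eq:K}, the two points give the same component. Thus exactly one component contains dissections with positive loops. By Lemma~\ref{lem:reach}, any other component contains a symmetric ladder. Then $\Sigma\cong\Sigma_{A_n}$ with $n\geq5$, and the component is one of those in Lemma~\ref{lem:hyper}. The latter consist of ladders, so they contain no loops.
\end{proof}

\section{Gentle algebras}

We now return to algebras. For a connected gentle algebra $A$, let $\bar\Sigma_A$ be obtained from $\Sigma_A$ by forgetting the punctures of order zero. These are the punctures that come from $2$-cycles with full relations.

\begin{therm}\label{thm:main}
A connected gentle algebra $A$ is silting connected if and only if $\bar\Sigma_A$ is neither a special torus nor isomorphic to $\Sigma_{A_n}$ for some $n\geq4$. In the two exceptional cases, the silting quiver and the extended silting quiver have the same components. There are infinitely many of them, and they are listed in Theorem~\ref{thm:surface}.
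\end{therm}

\begin{proof}
We have $P=\emptyset$. The surface $\bar\Sigma_A$ has a silting dissection, coming from $A$, so it is not the flat surface with $m=1$, which has no positive loops. Now combine Proposition~\ref{prop:translate}, Lemma~\ref{lem:forget} and Theorem~\ref{thm:surface}.
\end{proof}

Let $B$ be the algebra with two vertices, arrows $a,c\colon1\to2$ and $b\colon2\to1$, and relations $ba=cb=0$, where paths are composed from left to right. It has dimension $8$ and global dimension $3$.

\begin{coro}\label{cor:finite}
A connected gentle algebra of finite global dimension fails to be silting connected if and only if it is isomorphic to $B$ or is derived equivalent to $A_n$ for some $n\geq4$.
\end{coro}

\begin{proof}
Here there are no punctures. If $g=m=1$, the dissection defining the algebra consists of two linked loops, so the algebra is $B$. Conversely, $\Sigma_B$ is a special torus with $\rho=1$. If $\Sigma_A\cong\Sigma_{A_n}$, a symmetric ladder gives a tilting complex over $A$ with endomorphism algebra $A_n$. Conversely, derived equivalent algebras have isomorphic silting quivers.
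\end{proof}

Since local algebras are silting connected, no finite-dimensional algebra with a disconnected extended silting quiver has fewer simple modules than $B$. For Dugas's algebras we obtain the following.

\begin{coro}\label{cor:An}
The algebra $A_n$ is silting connected if and only if $n\leq3$. For every $n\geq4$, even or odd, its extended silting quiver has infinitely many components. A basic silting object is obtained from $A_n$ by iterated irreducible mutation if and only if each of its indecomposable summands is $\alpha$-invariant. In particular, $\tau^{-1}A_n$ is obtained from $A_n$ in this way.
\end{coro}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:main}. The involution $\iota$ of the ladder defining $A_n$ exchanges the two angles between consecutive arcs. So it induces the automorphism that exchanges $x$ and $y$, and $\alpha$ acts on arcs as $\iota$ does. For $n\geq4$, a silting object with $\alpha$-invariant summands therefore lies in the component of $A_n$, by Lemma~\ref{lem:hyper}. For $n\leq3$ there is only one component. The converse is \cite[Proposition 2.1]{Du}. Finally, every autoequivalence commutes with $\tau$, so the indecomposable summands of $\tau^{-1}A_n$ are $\alpha$-invariant.
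\end{proof}

\begin{example}
In infinite global dimension, the arithmetic condition in the definition of a special torus matters. For $r\geq0$, extend the path $abc$ of $B$ to a path $abc\,d_1e_1\cdots d_re_r$, where $d_i$ leads to a new vertex and $e_i$ is a loop at that vertex. Let $B_r$ be the gentle algebra in which all paths of length two that are not subpaths of this path vanish. Its surface has $g=m=1$ and $\rho=1$. It has $r$ punctures of order $-1$, and its boundary has order $r$. Hence $B_0=B$ and $B_1$ have infinitely many components, while $B_r$ is silting connected for all $r\geq2$.
\end{example}

\end{document}
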